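\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[text={15.7 cm, 21.9 cm},centering,includefoot]{geometry}

\newcommand{\n}{\mathbb{N}}
\newcommand{\rp}{\operatorname{Re}}
\newcommand{\ip}{\operatorname{Im}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title{A short proof of energy quantization for a second order evolution equation with nonlocal damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghisi, Gobbino and Haraux described the long time behavior of all solutions to $u''+|u'|^{2}u'+Au=0$, for a positive operator $A$ with a basis of eigenvectors and simple eigenvalues. After rescaling by $\sqrt{t}$, a solution with $j$ nonzero Fourier components approaches an undamped oscillation with equally shared energy $4j/(2j+1)$. With infinitely many components it tends to zero weakly but not strongly, and under a gap condition its energy tends to~2.

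We give a short self-contained proof of these results. One integration by parts yields a representation formula for the components. This formula shows that their energies are all asymptotic to the logarithmic derivative of the same scalar function, and the rest follows from L'H\^{o}pital's rule.

\bigskip
\noindent{\bf Mathematics Subject Classification 2020 (MSC2020):} 35B40, 35L90, 34C29.
\end{abstract}

\section{Introduction}

Throughout the paper $H$ is a real Hilbert space with scalar product $\langle\cdot,\cdot\rangle$ and norm $|\cdot|$, and $A$ is a self-adjoint operator on $H$. We suppose that, for some orthonormal basis $\{e_{k}\}_{k\in\n}$ of $H$,
\begin{equation}
Ae_{k}=\lambda_{k}^{2}e_{k},
\qquad
0<\lambda_{0}<\lambda_{1}<\lambda_{2}<\cdots.
\label{hp:A}
\end{equation}
The sequence $\lambda_{k}$ may be bounded. Our subject is the Cauchy problem
\begin{equation}
u''(t)+|u'(t)|^{2}u'(t)+Au(t)=0,
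\qquad
(u(0),u'(0))\in D(A^{1/2})\times H.
\label{eqn:main}
\end{equation}
The model case is a string with fixed ends whose damping coefficient is proportional to its total kinetic energy.

Ghisi, Gobbino and Haraux~\cite{GGH} discovered that the behavior of $\sqrt{t}\,u(t)$ is decided by the number of Fourier components present in the initial data.
\begin{itemize}
\item If this number is finite, the components end up with equal energies, and $\sqrt{t}\,u(t)$ approaches a solution to $v''+Av=0$.
\item If it is infinite, each rescaled component dies out, while the total rescaled energy stays away from zero.
\end{itemize}

Their proof, which is the only one we know, passes to rescaled polar coordinates and logarithmic time. It then studies nonlinear equations for the total energy and for the ratio of every two amplitudes. This takes three stability results for scalar equations with oscillating coefficients and three lemmas on oscillating integrals, followed by a separate analysis of the phases.

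Our starting point is that the averaged system found in~\cite{GGH} can be solved in closed form, up to one scalar function. The substitution that solves it also works for the true equation, at the price of a factor that tends to~1. Thus we need neither equations for the ratios nor stability results. The proof consists of an energy bound with sharp constant (Proposition~\ref{prop:basic}), a formula giving amplitude and phase together (Proposition~\ref{prop:formula}), and L'H\^{o}pital's rule.

Several ingredients come from earlier work, although we use no result of these papers. The two theorems and the averaged system are due to~\cite{GGH}. So is the observation that the interaction of a component with itself is what causes equipartition. Correcting the energy by means of $\langle u,u'\rangle$ is a classical device, see~\cite{HZ} and~\cite{GGH}. Removing nonresonant terms by integration by parts is the basic step of the averaging method~\cite{SVM}, and it is also used in~\cite{GGH}. For linear equations with oscillating damping, explicit formulae for the energy of a component in terms of oscillating integrals appear in~\cite{GG}. Finally, writing the unknown as a logarithmic derivative is the usual way to solve Riccati equations.

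The plan is the following. Section~\ref{sec:statements} contains the two theorems, and section~\ref{sec:basic} the energy bound. In section~\ref{sec:heuristics}, which serves only as motivation, we solve the averaged system. We establish the representation formula in section~\ref{sec:oscillating}, and deduce the theorems from it in section~\ref{sec:proof}.

\section{Statements}\label{sec:statements}

As in~\cite{GGH}, by the solution to (\ref{eqn:main}) we mean the usual global weak solution, which belongs to $C^{1}([0,+\infty),H)\cap C^{0}([0,+\infty),D(A^{1/2}))$. We write $u_{k}(t):=\langle u(t),e_{k}\rangle$, and we set
$$E_{k}(t):=u_{k}'(t)^{2}+\lambda_{k}^{2}u_{k}(t)^{2},
\qquad
E(t):=|u'(t)|^{2}+|A^{1/2}u(t)|^{2}=\sum_{k\in\n}E_{k}(t),$$
$$J:=\{k\in\n:E_{k}(0)\neq0\}.$$
All limits are taken as $t\to+\infty$, and $f\sim g$ means that $f/g\to1$.

The main result is \cite[Theorem~2.1]{GGH}.

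\begin{thm}\label{thm:main}
Assume (\ref{hp:A}), and let $u$ be the solution to (\ref{eqn:main}). Then $u_{k}\equiv0$ for every $k\notin J$, and one of the following occurs.
\begin{enumerate}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\item \emph{(No components)} If $J$ is empty, then $u\equiv0$ and $tE(t)\equiv0$.

\item \emph{(Finitely many components)} If $J$ has $j$ elements, with $1\leq j<\infty$, then there are real numbers $\theta_{k}$ such that, for every $k\in J$,
\begin{align}
\sqrt{t}\,u_{k}(t)-\frac{2}{\sqrt{2j+1}}\,\frac{\cos(\lambda_{k}t+\theta_{k})}{\lambda_{k}}&\to0,
\label{th:u}\\
\sqrt{t}\,u_{k}'(t)+\frac{2}{\sqrt{2j+1}}\,\sin(\lambda_{k}t+\theta_{k})&\to0.
\label{th:u'}
\end{align}
Moreover $tE(t)\to4j/(2j+1)$.

\item \emph{(Infinitely many components)} If $J$ is infinite, then $tE_{k}(t)\to0$ for every $k\in\n$, whereas $\liminf tE(t)>0$. The pair $\sqrt{t}\,(u(t),u'(t))$ tends to zero weakly, but not strongly, in $D(A^{1/2})\times H$.
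\end{enumerate}
\end{thm}

\begin{rmk}
The proof applies unchanged when $H$ has finite dimension. It also gives two further facts in case~(3), namely that $E_{h}\sim E_{k}$ for all $h,k\in J$, and that $\limsup tE(t)=2$. See (\ref{equipartition}) and Remark~\ref{rmk:limsup}.
\end{rmk}

The second result, \cite[Theorem~2.5]{GGH}, identifies the limit of the energy in case~(3) when the frequencies are uniformly separated.

\begin{thm}\label{thm:gap}
In the setting of Theorem~\ref{thm:main}, suppose that $J$ is infinite and that
\begin{equation}
\inf_{k\in\n}(\lambda_{k+1}-\lambda_{k})>0.
\label{hp:gap}
\end{equation}
Then $tE(t)\to2$.
\end{thm}

\section{Reduction to ODEs and energy estimate}\label{sec:basic}

Let $p(t):=|u'(t)|^{2}$, so that $0\leq p\leq E$. Each component solves
\begin{equation}
u_{k}''+p(t)u_{k}'+\lambda_{k}^{2}u_{k}=0,
\label{eqn:uk}
\end{equation}
which we regard as a linear equation with continuous coefficients. By uniqueness, $u_{k}\equiv0$ if $k\notin J$, and $E_{k}$ never vanishes if $k\in J$. This settles the first assertion of Theorem~\ref{thm:main} and case~(1). From now on $J\neq\emptyset$, and hence $E>0$. The constants $M_{0},M_{1},\ldots$ may depend on $\lambda_{0}$ and $E(0)$, but not on $t$ or $k$.

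From (\ref{eqn:uk}) we get
$$E_{k}'=-2p\,(u_{k}')^{2},
\qquad
(u_{k}u_{k}')'=2(u_{k}')^{2}-E_{k}-p\,u_{k}u_{k}'.$$
Since $E_{k}(t)\leq E_{k}(0)$ and $|u_{k}u_{k}'|\leq E_{k}/(2\lambda_{0})$, these identities can be summed over $k$, with uniform convergence. Setting $q:=\langle u,u'\rangle$, we find
\begin{equation}
E'=-2p^{2},
\qquad
q'=2p-E-pq,
\qquad
|q|\leq\frac{E}{2\lambda_{0}}.
\label{eqn:E-q}
\end{equation}

\begin{prop}[Energy estimate]\label{prop:basic}
There are constants $M_{1}$ and $M_{2}$ such that, for every $t\geq0$,
\begin{equation}
\frac{E(0)}{1+2E(0)t}\leq E(t)\leq\frac{M_{1}}{1+t}
\label{est:E}
\end{equation}
and
\begin{equation}
E(t)\leq\frac{2}{1+t}+\frac{M_{2}}{(1+t)^{2}}.
\label{est:E-sharp}
\end{equation}
\end{prop}

\begin{proof}
Let $x:=p/E\in[0,1]$. Then $(1/E)'=2x^{2}\leq2$, which gives the lower bound.

For the upper bounds, consider $F:=(1-q)/E$, which differs from $1/E$ by at most $1/(2\lambda_{0})$. By (\ref{eqn:E-q}),
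$$F'=1-2x+xq+2x^{2}(1-q)=\frac{1}{2}+\frac{1}{2}(2x-1-xq)^{2}-\frac{1}{2}(xq)^{2}.$$
Since $|xq|\leq p/(2\lambda_{0})$, it follows that
$$F'\geq\frac{1}{2}-\frac{p^{2}}{8\lambda_{0}^{2}}=\frac{1}{2}+\frac{E'}{16\lambda_{0}^{2}}.$$
Integration gives $1/E(t)\geq t/2-M_{0}$, with $M_{0}:=1/\lambda_{0}+E(0)/(16\lambda_{0}^{2})$. Equivalently,
$$(1+t)E(t)\leq2+(2M_{0}+1)E(t).$$
Using $E(t)\leq E(0)$ on the right we obtain the upper bound in (\ref{est:E}). Using that bound on the right we obtain (\ref{est:E-sharp}).
\end{proof}

\section{Heuristics}\label{sec:heuristics}

This section explains our choice of unknowns, and is not used in the proofs. We start from $E_{k}'=-2\sum_{n}(u_{n}')^{2}(u_{k}')^{2}$. Along undamped oscillations, the mean value of $(u_{n}')^{2}(u_{k}')^{2}$ is $E_{n}E_{k}/4$ for $n\neq k$, and $3E_{k}^{2}/8$ for $n=k$. Substituting these values we arrive at
$$\frac{E_{k}'}{E_{k}}=-\frac{E}{2}-\frac{E_{k}}{4},$$
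which is the averaged system of~\cite{GGH}, written in the original variables.

Now write $E_{k}/4=y_{k}'/y_{k}$ and $E/2=Y'/Y$, with $y_{k}(0)=Y(0)=1$. The system says precisely that $E_{k}y_{k}Y=4y_{k}'Y$ is constant. Hence $y_{k}'=c_{k}/Y$ for some $c_{k}>0$. If $G$ is the primitive of $1/Y$ that vanishes at~$0$, then
$$y_{k}=1+c_{k}G,
\qquad
E_{k}=\frac{4G'}{G+1/c_{k}}.$$
When $G\to+\infty$ the constants $c_{k}$ are forgotten, and this is equipartition. We show next that, for the true equation, $E_{k}y_{k}Y$ still has a positive limit.

\section{Oscillating integrals and a representation formula}\label{sec:oscillating}

For $k\in J$ we define
\begin{equation}
y_{k}(t):=\exp\left(\frac{1}{4}\int_{0}^{t}E_{k}(\tau)\,d\tau\right),
\qquad
Y(t):=\exp\left(\frac{1}{2}\int_{0}^{t}E(\tau)\,d\tau\right),
\label{defn:y}
\end{equation}
$$z_{k}(t):=u_{k}'(t)+i\lambda_{k}u_{k}(t),
\qquad
\delta_{k}:=\min\Big\{\lambda_{0},\ \inf_{n\neq k}|\lambda_{n}-\lambda_{k}|\Big\}.$$
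Note that $|z_{k}|^{2}=E_{k}>0$, and that $\delta_{k}>0$ because the sequence $\lambda_{n}$ is strictly increasing.

\begin{prop}[Representation formula]\label{prop:formula}
There is a constant $M_{3}$ with the following property. For every $k\in J$ there exist a complex number $a_{k}\neq0$ and a complex valued function $\eta_{k}$ such that, for every $t\geq0$,
\begin{equation}
z_{k}(t)=\frac{a_{k}\,e^{i\lambda_{k}t+\eta_{k}(t)}}{\sqrt{y_{k}(t)Y(t)}},
\qquad
|\eta_{k}(t)|\leq\frac{M_{3}}{\delta_{k}(1+t)}.
\label{formula}
\end{equation}
\end{prop}

\begin{proof}
Equation (\ref{eqn:uk}) reads $z_{k}'=i\lambda_{k}z_{k}-p\rp z_{k}$. In particular
\begin{equation}
\left|\frac{z_{n}'}{z_{n}}-i\lambda_{n}\right|\leq p\leq E
\qquad\forall n\in J.
\label{est:log}
\end{equation}
Since $p=\frac{1}{4}\sum_{n\in J}(z_{n}+\bar z_{n})^{2}$, the same equation can be written as
\begin{equation}
\frac{z_{k}'}{z_{k}}=i\lambda_{k}-\frac{1}{8}\sum_{n\in J}\left(z_{n}^{2}+2z_{n}\bar z_{n}+\bar z_{n}^{2}\right)\left(1+\frac{\bar z_{k}}{z_{k}}\right).
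\label{eqn:zk}
\end{equation}
For each $n$, the product expands into eight terms $f$, if those with coefficient~2 are counted twice. We attach a frequency $\mu$ to each of them as follows.
$$\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccccc}
f & z_{n}^{2} & z_{n}\bar z_{n} & \bar z_{n}^{2} & z_{n}^{2}\bar z_{k}/z_{k} & z_{n}\bar z_{n}\bar z_{k}/z_{k} & \bar z_{n}^{2}\bar z_{k}/z_{k}\\
\hline
\mu & 2\lambda_{n} & 0 & -2\lambda_{n} & 2(\lambda_{n}-\lambda_{k}) & -2\lambda_{k} & -2(\lambda_{n}+\lambda_{k})
\end{array}$$
Every $f$ has modulus $E_{n}$ and at most four factors. Adding the logarithmic derivatives of the factors, from (\ref{est:log}) we get $|f'-i\mu f|\leq4EE_{n}$.

The terms with $\mu=0$ are $z_{n}\bar z_{n}=E_{n}$, twice for each $n$, and the single term $z_{k}^{2}\bar z_{k}/z_{k}=E_{k}$. Hence (\ref{eqn:zk}) becomes
\begin{equation}
\frac{z_{k}'}{z_{k}}=i\lambda_{k}-\frac{E}{4}-\frac{E_{k}}{8}+r_{k},
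\label{eqn:zk-avg}
\end{equation}
where $-8r_{k}$ is the sum of all the other terms. Each of these has $|\mu|\geq2\delta_{k}$. Integrating the identity $i\mu f=f'-(f'-i\mu f)$, we see that for $s\geq t\geq0$ it satisfies
$$\left|\int_{t}^{s}f\,d\tau\right|\leq\frac{1}{2\delta_{k}}\left(E_{n}(s)+E_{n}(t)+4\int_{t}^{s}EE_{n}\,d\tau\right).$$
The series defining $r_{k}$ converges uniformly, because $|f|\leq E_{n}(0)$, and it has at most eight terms for each $n$. Summing and using (\ref{est:E}), we conclude that
$$\left|\int_{t}^{s}r_{k}\,d\tau\right|\leq\frac{1}{2\delta_{k}}\left(E(s)+E(t)+4\int_{t}^{s}E^{2}\,d\tau\right)\leq\frac{M_{1}+2M_{1}^{2}}{\delta_{k}(1+t)}.$$
Therefore the improper integral $\eta_{k}(t):=-\int_{t}^{+\infty}r_{k}\,d\tau$ converges, and it obeys the bound in (\ref{formula}) with $M_{3}:=M_{1}+2M_{1}^{2}$. Integrating (\ref{eqn:zk-avg}) we obtain the formula, with $a_{k}:=z_{k}(0)e^{-\eta_{k}(0)}$.
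\end{proof}

\section{Proof of the main results}\label{sec:proof}

We use L'H\^{o}pital's rule in this form: if $f$ and $g$ are of class $C^{1}$, with $g'>0$, $g\to+\infty$ and $f'\sim g'$, then $f\sim g$.

\subsection*{Proof of Theorem~\ref{thm:main}}

\paragraph{\textmd{\textit{Equipartition}}}

By (\ref{est:E-sharp}) we have $Y(t)\leq e^{M_{2}/2}(1+t)$, and hence
$$G(t):=\int_{0}^{t}\frac{d\tau}{Y(\tau)}\to+\infty.$$
Let $k\in J$ and $c_{k}:=|a_{k}|^{2}/4>0$. Taking squared moduli in (\ref{formula}) we find
\begin{equation}
y_{k}'=\frac{1}{4}E_{k}y_{k}=c_{k}e^{2\rp\eta_{k}}\,G'.
\label{eqn:yk}
\end{equation}
Thus $y_{k}'\sim c_{k}G'$, and so $y_{k}\sim c_{k}G$. Dividing, we obtain
\begin{equation}
E_{k}=\frac{4y_{k}'}{y_{k}}\sim\frac{4G'}{G}
\qquad\forall k\in J.
\label{equipartition}
\end{equation}
The right-hand side does not depend on $k$. It remains to find the limit of $tG'/G$.

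\paragraph{\textmd{\textit{Finitely many components}}}

Let $J$ have $j$ elements. By (\ref{defn:y}),
$$\frac{1}{G'}=Y=\prod_{k\in J}y_{k}^{2}\sim c\,G^{2j},
\qquad\text{where } c:=\prod_{k\in J}c_{k}^{2}.$$
Thus $c\,G^{2j}G'\to1$, and by integration $c\,G^{2j+1}\sim(2j+1)t$. Dividing these relations we get $tG'/G\to1/(2j+1)$. By (\ref{equipartition}), this means that $tE_{k}\to4/(2j+1)$ for every $k\in J$, and hence $tE\to4j/(2j+1)$.

Choose the real number $\theta_{k}$ so that $a_{k}=i|a_{k}|e^{i\theta_{k}}$. Then (\ref{formula}) gives
$$\sqrt{t}\,z_{k}=\sqrt{tE_{k}}\;ie^{i(\lambda_{k}t+\theta_{k}+\ip\eta_{k})}=\frac{2}{\sqrt{2j+1}}\,ie^{i(\lambda_{k}t+\theta_{k})}+o(1).$$
The imaginary part is (\ref{th:u}), multiplied by $\lambda_{k}$, and the real part is (\ref{th:u'}).

\paragraph{\textmd{\textit{Infinitely many components}}}

Let $J$ be infinite. Summing (\ref{equipartition}) over any $N$ elements of $J$, and using (\ref{est:E}), we obtain
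$$4N\limsup\frac{tG'}{G}\leq\limsup tE\leq M_{1}.$$
Since $N$ is arbitrary,
\begin{equation}
\frac{tG'}{G}\to0,
\label{lim:G}
\end{equation}
and so $tE_{k}\to0$ for every $k$. On the other hand, $\liminf tE\geq1/2$ by (\ref{est:E}), which excludes strong convergence to zero.

Finally, $\sqrt{t}\,(u,u')$ is bounded in $D(A^{1/2})\times H$ by (\ref{est:E}). Its coordinates in the orthonormal basis formed by the pairs $(e_{k}/\lambda_{k},0)$ and $(0,e_{k})$ are $\sqrt{t}\,\lambda_{k}u_{k}$ and $\sqrt{t}\,u_{k}'$, which tend to zero. Hence it tends to zero weakly.\qed

\subsection*{Proof of Theorem~\ref{thm:gap}}

\paragraph{\textmd{\textit{A uniform bound on the components}}}

Under (\ref{hp:gap}) the numbers $\delta_{k}$ are bounded away from zero. Therefore the factors $e^{2\rp\eta_{k}}$ tend to~1 uniformly in $k$, and they lie in a fixed interval $[1/K,K]$. From (\ref{eqn:yk}) we deduce that $y_{k}'\leq Kc_{k}G'$ and, by integration, that $y_{k}\geq c_{k}G/K$. It follows that
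\begin{equation}
\frac{y_{k}'}{y_{k}}\leq K^{2}\,\frac{G'}{G}
\qquad\forall t>0,\ \forall k\in J.
\label{est:unif}
\end{equation}

\paragraph{\textmd{\textit{Limit of the energy}}}

Let
$$S(t):=\sum_{k\in J}\frac{c_{k}}{y_{k}(t)}.$$
This series and the series of derivatives converge uniformly. Indeed $y_{k}\geq1$ and $0\leq y_{k}'/y_{k}\leq E(0)/4$, while (\ref{eqn:yk}) at $t=0$ gives $c_{k}\leq KE_{k}(0)/4$.

By (\ref{est:unif}) and (\ref{lim:G}) we have $|tS'|\leq K^{2}(tG'/G)S=o(S)$, so that $(tS)'\sim S$. Moreover, by (\ref{eqn:yk}),
$$Y'=\frac{1}{2}\sum_{k\in J}E_{k}Y=2\sum_{k\in J}\frac{c_{k}}{y_{k}}\,e^{2\rp\eta_{k}}\sim2S.$$
Hence $(2tS)'\sim Y'$. Since $Y\to+\infty$ by the lower bound in (\ref{est:E}), L'H\^{o}pital's rule yields $2tS\sim Y$. We conclude that
$$tE=\frac{2tY'}{Y}\sim\frac{4tS}{Y}\to2,$$
as required.\qed

\begin{rmk}\label{rmk:limsup}
If $J$ is infinite, then $\limsup tE=2$ even without (\ref{hp:gap}). The inequality $\leq$ follows from (\ref{est:E-sharp}). If it were strict, we would have $Y=O(t^{1-\varepsilon})$ for some $\varepsilon\in(0,1)$, and $G$ would grow at least like $t^{\varepsilon}$. But (\ref{lim:G}) implies that $\log G=o(\log t)$.
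\end{rmk}

\end{document}
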